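\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Poly}{\mathsf{Poly}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\sSet}{\mathsf{sSet}}
\newcommand{\Gl}{\mathsf{Gl}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Unit}{\mathsf{Unit}}
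\newcommand{\HIso}{\mathsf{HIso}}
\newcommand{\Eqv}{\mathsf{Eqv}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\trv}{\mathsf{trv}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ol}{\overline}

\title{Familial Pointed Univalence and Inverse Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine exactly when pointed univalence passes to Artin--Wraith gluings and to inverse diagrams. For every non-discrete inverse shape the condition is the same. It is a familial form of pointed univalence, and it is strictly weaker than the hypotheses used by Kapulkin and Li. It cannot be omitted: we construct a pointed univalent model whose non-discrete inverse diagram models have no pointed univalent universe of small Reedy fibrations. We also answer two questions of Kapulkin and Li. Book univalence does not imply pointed univalence, and a whole hierarchy of pointed univalent universes does not imply pointed function extensionality, even for the lowest universe.
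\end{abstract}

\section*{Introduction}

The univalence axiom \cite{hottbook} provides an induction principle for equivalences: a construction on all equivalences is determined by its value on identities. Unlike path induction, this principle computes only up to a path. One can ask that it compute definitionally, an idea discussed as early as 2015 \cite{lic15}. Kapulkin and Li \cite{kl25} call the resulting principle \emph{pointed univalence}, as opposed to \emph{book univalence}, and express it as a lifting property in a universe category \cite{voe15}.

Their main theorem is an analogue of Shulman's closure theorem for book univalence \cite{shu15}. It says that if a model has pointed univalence and \emph{pointed function extensionality}, then its diagrams over a finite inverse category have pointed univalence. It is deduced from a theorem on gluing along functors that have a left adjoint. Kapulkin and Li leave open whether book univalence implies pointed univalence \cite[\S3.5]{kl25}, and whether pointed univalence implies pointed function extensionality \cite[\S4]{kl25}. Their work therefore does not decide whether the extra hypothesis in the theorem is needed.

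Our first goal is to find the exact hypothesis. We call a universe \emph{familially pointed univalent} if induction on families of equivalences, indexed by a small type, computes on the family of identities. We prove that the Reedy universe over a non-discrete inverse category is pointed univalent \emph{if and only if} the original universe is familially pointed univalent. In that case the Reedy universe is again familially pointed univalent (Theorem~\ref{thm:inverse}). The indexing category may be infinite. No assumption on limits is needed when its coslices are finite, as for globular or semisimplicial objects. We obtain this from a necessary and sufficient condition for gluing, which requires no left adjoint (Theorem~\ref{thm:glue}).

Our second goal, which takes most of the work, is to show that each implication in
\[
\begin{gathered}\text{pointed univalence and}\\ \text{pointed function ext.}\end{gathered}
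\ \Longrightarrow\
\begin{gathered}\text{familial pointed}\\ \text{univalence}\end{gathered}
\ \Longrightarrow\
\begin{gathered}\text{pointed}\\ \text{univalence}\end{gathered}
\ \Longrightarrow\
\begin{gathered}\text{book}\\ \text{univalence}\end{gathered}
\]
is strict, even in the presence of function extensionality and a cumulative hierarchy of universes (Theorem~\ref{thm:independence}). This answers both questions in the negative. It also shows that pointed univalence alone is not preserved by inverse diagrams. In our counterexample the failure cannot be repaired by choosing another universe for the small Reedy fibrations, or other identity types (Theorem~\ref{thm:failure}).

The countermodels combine two existing ideas. One is to give every type a default element, as in the exceptional translation of P\'edrot and Tabareau \cite{pt18}. The other is von Glehn's interpretation of types as polynomials \cite{vg15}. Cavallo and H\"ofer \cite{ch26} recently used the latter to separate a \emph{weakening} of univalence from function extensionality. A familial variant of their axiom arises in that work, and we borrow the adjective from them. Our separations concern definitional equations, and ordinary function extensionality holds in all our countermodels. Swan \cite{swa18} studies related constraints that definitional computation rules place on cofibrations.

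The paper is organised as follows. Section~\ref{sec:background} fixes terminology and Section~\ref{sec:familial} introduces the familial axiom. Sections~\ref{sec:glue} and~\ref{sec:inverse} prove the closure theorems. Section~\ref{sec:kan} separates book univalence from pointed univalence using pointed Kan complexes. Section~\ref{sec:poly} glues polynomials to Kan complexes to obtain the other two separations. Section~\ref{sec:syntax} draws the consequences for syntax.

\tableofcontents

\section{Background}\label{sec:background}

\subsection{Universe Category Models}

We use the framework of \cite[\S1]{kl25}.

\begin{definition}
A \emph{model} is a finitely complete category $\bC$ with two exponentiable maps with chosen pullbacks, the \emph{ambient universe} $\pi\colon\widetilde U\to U$ and the \emph{internal universe} $\El\to V$. Pullbacks of the first are \emph{fibrations}, and pullbacks of the second are \emph{small fibrations}. We require that $\El\to V$ and $V\to1$ be fibrations, and that each universe carry $\Unit$-, $\Sigma$-, $\Pi$- and $\Id$-structures.
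\end{definition}

Here $\Unit$, $\Sigma$ and $\Pi$ are given by identity maps, composites and pushforwards, and $\mathsf J$ computes strictly on $\refl$. A \emph{name} for a fibration is a map into the universe along which it is pulled back. We write a fibration $q\colon A\to\Gamma$ as a family $A(\gamma)$ and call its sections \emph{terms in context $\Gamma$}. Expressions in $\Sigma$ and $\Pi$ denote the corresponding composites and pushforwards, and the sign $=$ always means strict equality. For example, the polynomial functor of $q$ is
\[
\bP_q(X)=\textstyle\sum_{\gamma:\Gamma}\,(A(\gamma)\to X).
\]

\subsection{Anodyne Maps}

A map is \emph{anodyne} if it has the left lifting property against all fibrations. The following facts are standard; see \cite{gg08}, \cite[\S3]{shu15} and \cite[\S3.2]{kl25}.

\begin{lemma}\label{lem:anodyne}
In any model the following hold.
\begin{enumerate}
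\item Anodyne maps are closed under composition, retracts, and pullback along fibrations.
\item If $j$ has a retraction and $jf$ is anodyne, then $f$ is anodyne.
\item For a map $i\colon X\to Y$ between fibrations over $\Gamma$, the following are equivalent:
\begin{enumerate}
\item $i$ is anodyne;
\item $i$ has a retraction $r$ over $\Gamma$, and there is a term $h(y):\Id(iry,y)$ with $h(ix)=\refl$;
\item the base changes of $i$ along all maps $\Delta\to\Gamma$ lift against $\pi$, naturally in $\Delta$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), stability under pullback follows by adjunction, since pushforward along a fibration preserves fibrations. The other two claims hold for every left lifting class. In (2), $f$ is a retract of $jf$.

For (3), suppose that $i$ is anodyne. Lifting against $X\to\Gamma$ gives $r$, and lifting against $\Id_\Gamma(Y)\to Y\times_\Gamma Y$ gives $h$. Given $r$ and $h$, a lifting problem with top map $u$ is solved by transporting $u(ry)$ along $h(y)$. This formula commutes with base change, so (b) implies (c). Finally (c) contains (a).
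\end{proof}

In particular, a term $t:A$ is anodyne exactly when there is a contraction $h(x):\Id(t,x)$ with $h(t)=\refl$. Anodyne terms are stable under substitution.

\begin{remark}\label{rem:J}
To equip a candidate identity type with a $\mathsf J$-structure, it suffices to show that every base change of $\refl\colon\widetilde U\to\Id_U(\widetilde U)$ along a map $\Delta\to U$ is anodyne. Indeed, fibrations are exponentiable, so there is a generic such lifting problem. A $\mathsf J$-structure is by definition a solution to it.
\end{remark}

\section{Familial Pointed Univalence}\label{sec:familial}

For $X,Y:V$, omitting $\El$ and using the identity types of the internal universe, put
\[
\HIso(X,Y)=\sum_{f:X\to Y}\Bigl(\sum_{r:Y\to X}\prod_{x:X}\Id(rfx,x)\Bigr)\times\Bigl(\sum_{s:Y\to X}\prod_{y:Y}\Id(fsy,y)\Bigr).
\]
Let $\Eqv(X)=\sum_{Y:V}\HIso(X,Y)$ and $H=\sum_{X:V}\Eqv(X)$. Identity maps and reflexivity homotopies define a term $\trv(X):\Eqv(X)$, that is, a section $\trv\colon V\to H$.

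A model is \emph{pointed univalent} if $\trv$ is anodyne. It has \emph{pointed function extensionality} if the term
\begin{equation}\label{eq:pfe}
\lambda a.(fa,\refl):\textstyle\prod_{a:A}\sum_{b:B(a)}\Id(fa,b)
\end{equation}
is anodyne in the generic context $A:U$, $B:A\to U$, $f:\prod_aB(a)$. The definitions in \cite{kl25} ask for uniform lifting structures on these two maps. By Lemma~\ref{lem:anodyne}(3), such structures exist exactly when the maps are anodyne.

The next lemma is a form of the characterisation in \cite[\S4]{kl25}.

\begin{lemma}\label{lem:pfe}
Pointed function extensionality holds if and only if, for every anodyne term $t(a):B(a)$ in a context $(\gamma:\Gamma,\ a:A(\gamma))$, the term $\lambda a.t(a)$ is anodyne in context $\Gamma$.
\end{lemma}

\begin{proof}
The term $(fa,\refl)$ is anodyne, so the stated condition makes \eqref{eq:pfe} anodyne. Conversely, suppose that \eqref{eq:pfe} is anodyne for the given $A$ and $B$. Lifting gives a map $\prod_a\Id(fa,ga)\to\Id(f,g)$ that sends $\lambda a.\refl$ to $\refl$. Let $h$ be a contraction onto $t$ with $h(t)=\refl$. Applying this map to $\lambda a.h(ga)$ gives a contraction onto $\lambda a.t(a)$ whose value there is $\refl$.
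\end{proof}

\begin{definition}\label{def:familial}
A model is \emph{pointed univalent along} a fibration $q\colon A\to\Gamma$ if the map $\bP_q(\trv)\colon\bP_q(V)\to\bP_q(H)$ is anodyne. This map is the term
\[
\lambda a.\trv(Xa):\textstyle\prod_{a:A(\gamma)}\Eqv(Xa)
\qquad\text{in context }\gamma:\Gamma,\ X:A(\gamma)\to V.
\]
The model is \emph{familially pointed univalent} if it is pointed univalent along $\El\to V$.
\end{definition}

\begin{proposition}\label{prop:basic}
\leavevmode
\begin{enumerate}
\item Pointed univalence along $q$ implies pointed univalence along every pullback of $q$.
\item A familially pointed univalent model is pointed univalent along every small fibration. In particular, it is pointed univalent.
\item Pointed univalence and pointed function extensionality together imply pointed univalence along every fibration.
\end{enumerate}
\end{proposition}

\begin{proof}
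Part (1) is stability of anodyne terms under substitution. Part (2) follows, since $1\to1$ is small. Part (3) is Lemma~\ref{lem:pfe} applied to $\trv(Xa)$.
\end{proof}

\section{Artin--Wraith Gluing}\label{sec:glue}

Let $M\colon\bC_0\to\bC_1$ be a functor between models that preserves finite limits, fibrations and small fibrations. An object $X$ of $\Gl(M)$ consists of $X_0\in\bC_0$ and a map $X_1\to MX_0$ in $\bC_1$. We use subscripts for these components and superscripts for the structure of the two given models, as in $V^0$, $H^1$ and $\trv^1$.

\subsection{Type Formers}

We recall the glued model from \cite{shu15} and \cite[\S\S5.1--5.5]{kl25}. A map $A\to\Gamma$ is a \emph{Reedy fibration} if $A_0\to\Gamma_0$ and $A_1\to\Gamma_1\times_{M\Gamma_0}MA_0$ are fibrations. It is \emph{small} if both are small. For $\gamma:\Gamma_1$, we write $MA_0(\gamma)$ for the fibre of $MA_0\to M\Gamma_0$ over the image of $\gamma$. We write the second fibration as a family $A_1(\gamma,a)$, where $a:MA_0(\gamma)$.

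\begin{construction}\label{con:glue}
The small Reedy fibrations are the pullbacks of the exponentiable map $\El\to V$ with $0$-component $\El^0\to V^0$ and with
\[
V_1(X)=\bigl(M\El^0(X)\to V^1\bigr),\qquad \El_1(X,X',x)=\El^1(X'x).
\]
The ambient universe is defined in the same way. The $0$-components of $\Unit$, $\Sigma$ and $\Pi$ are those of $\bC_0$. Their $1$-components are $\Unit$ and
\begin{align}
(\Sigma_AB)_1(\gamma,(a,b))&=\textstyle\sum_{a':A_1(\gamma,a)}B_1(\gamma,a,a',b),\label{eq:sigma}\\
(\Pi_AB)_1(\gamma,f)&=\textstyle\prod_{a:MA_0(\gamma)}\prod_{a':A_1(\gamma,a)}B_1(\gamma,a,a',fa).\label{eq:pi}
\end{align}
Here $fa$ is formed using the image under $M$ of the evaluation map. This construction does not use identity types in $\bC_0$ or $\bC_1$.
\end{construction}

\begin{lemma}\label{lem:componentwise}
A map of $\Gl(M)$ is anodyne if and only if both of its components are.
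\end{lemma}

\begin{proof}
If both are anodyne, solve a lifting problem against $A\to\Gamma$ first in $\bC_0$, and then against $A_1\to\Gamma_1\times_{M\Gamma_0}MA_0$. Conversely, the two projections have right adjoints $X\mapsto(\id\colon MX\to MX)$ and $Y\mapsto(Y\to M1)$. Both send fibrations to Reedy fibrations.
\end{proof}

Call $M$ \emph{admissible} if it also preserves anodyne maps between fibrations over a common base, and the same holds with the internal universes in place of the ambient ones. The ambient conditions are the standing assumption of \cite[\S5]{kl25}. Their internal counterparts are used there to construct the internal type formers, so we list both.

\begin{construction}\label{con:id}
Let $M$ be admissible and let $A\to\Gamma$ be either universal Reedy fibration. The base change of $M\refl$ to $\Gamma_1$ lifts against the corresponding fibrations of $\bC_1$. So for $p:M\Id(a,b)$ there is a transport map $p_*\colon A_1(\gamma,a)\to A_1(\gamma,b)$, equal to the identity when $p=M\refl(a)$. The identity type of $A$ has $0$-component $\Id(A_0)$ and $1$-component $\Id_{A_1(\gamma,b)}(p_*a',b')$. We shall use only that
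\begin{equation}\label{eq:id}
\Id_1\bigl(\gamma,(a,a'),(a,b'),M\refl(a)\bigr)=\Id_{A_1(\gamma,a)}(a',b'),
\end{equation}
with the same reflexivity terms on both sides.
\end{construction}

\subsection{Pointed Univalence}

For the rest of this section $M$ is admissible. The following calculation is proved in \cite[\S5.7]{kl25} when $M$ has a left adjoint. The formulas above give it directly.

\begin{lemma}\label{lem:fibre}
We have $H_0=H^0$ and $\trv_0=\trv^0$. For $X:MV^0$ there is an isomorphism
\[
H_1\bigl(M\trv^0(X)\bigr)\cong\bigl(M\El^0(X)\to H^1\bigr)
\]
under which $\trv_1$ is postcomposition with $\trv^1$.
\end{lemma}

\begin{proof}
The first claim holds because the $0$-projection preserves all the structure. At $M\trv^0(X)$, the three maps evaluate to the identity on $M\El^0(X)$, and the two homotopies evaluate to $M\refl$. By \eqref{eq:sigma}, \eqref{eq:pi} and \eqref{eq:id}, the fibre of $H_1$ is therefore the object of tuples
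\begin{gather*}
X',Y':M\El^0(X)\to V^1,\qquad f:\textstyle\prod_x(X'x\to Y'x),\qquad r,s:\prod_x(Y'x\to X'x),\\
\alpha:\textstyle\prod_x\prod_{u:X'x}\Id(r_xf_xu,u),\qquad \beta:\prod_x\prod_{v:Y'x}\Id(f_xs_xv,v),
\end{gather*}
where $x$ ranges over $M\El^0(X)$. Distributivity of $\Pi$ over $\Sigma$ identifies this object with $M\El^0(X)\to H^1$. The map $\trv_1$ selects identities and reflexivity terms at each $x$.
\end{proof}

Let $q\colon A\to\Gamma$ be a Reedy fibration. Define a fibration $q^\sharp$ of $\bC_1$ with base $\Delta=\Gamma_1\times_{M\Gamma_0}M\bP_{q_0}(V^0)$ by giving its fibre over $(\gamma,X)$ as
\[
\textstyle\sum_{a:MA_0(\gamma)}A_1(\gamma,a)\times M\El^0(Xa).
\]
It is small if $q$ is small.

\begin{proposition}\label{prop:along}
The model $\Gl(M)$ is pointed univalent along $q$ if and only if $\bC_0$ is pointed univalent along $q_0$ and $\bC_1$ is pointed univalent along $q^\sharp$.
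\end{proposition}

\begin{proof}
Let $t=\bP_q(\trv)$, so that $t_0=\bP_{q_0}(\trv^0)$. By Lemma~\ref{lem:componentwise}, we may assume that $t_0$ is anodyne. We must then show that $t_1$ is anodyne exactly when $\bP_{q^\sharp}(\trv^1)$ is.

The map $t_0$ is a map between fibrations over $\Gamma_0$. By admissibility and Lemma~\ref{lem:anodyne}(3), the base change
\[
k\colon\Delta\longrightarrow\Gamma_1\times_{M\Gamma_0}M\bP_{q_0}(H^0)
\]
of $Mt_0$ is anodyne. By \eqref{eq:pi}, $\bP_q(H)_1$ is a fibration over the codomain of $k$, with fibre $\prod_a\prod_{a'}H_1(ea)$ over $(\gamma,e)$. By Lemma~\ref{lem:fibre}, its pullback along $k$ is $\bP_{q^\sharp}(H^1)$. Likewise $\bP_q(V)_1\cong\bP_{q^\sharp}(V^1)$, and $t_1$ factors as
\[
\bP_{q^\sharp}(V^1)\xrightarrow{\ \bP_{q^\sharp}(\trv^1)\ }\bP_{q^\sharp}(H^1)\xrightarrow{\ j\ }\bP_q(H)_1 .
\]
The map $j$ is a pullback of $k$ along a fibration, so it is anodyne. It is a map between fibrations over $\Gamma_1$, so it has a retraction. The claim follows from Lemma~\ref{lem:anodyne}(1) and (2).
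\end{proof}

\begin{theorem}\label{thm:glue}
Let $M\colon\bC_0\to\bC_1$ be admissible.
\begin{enumerate}
\item $\Gl(M)$ is pointed univalent if and only if $\bC_0$ is pointed univalent and $\bC_1$ is pointed univalent along $M\El^0\to MV^0$.
\item $\Gl(M)$ is familially pointed univalent if and only if $\bC_0$ and $\bC_1$ are.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), apply Proposition~\ref{prop:along} to $1\to1$. For (2), apply it to $q\colon\El\to V$. Then $q_0$ is the internal universe of $\bC_0$ and $q^\sharp$ is small. Moreover $\El^1\to V^1$ is a pullback of $q^\sharp$: take the $0$-component of $\gamma$ to be $\Unit$ and $X$ to be constant at $\Unit$, and let the $1$-component of $\gamma$ range over $V^1$. By Proposition~\ref{prop:basic}, pointed univalence along $q^\sharp$ is thus equivalent to familial pointed univalence of $\bC_1$.
\end{proof}

\section{Inverse Diagrams}\label{sec:inverse}

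An \emph{inverse category} is a small category $\cI$ with an ordinal-valued degree function that non-identity arrows strictly lower. The matching object $M_iX$ of a diagram $X$ is the limit of the $X(j)$ over the non-identity arrows $i\to j$. A map $A\to\Gamma$ is a (small) \emph{Reedy fibration} if each relative matching map $A(i)\to\Gamma(i)\times_{M_i\Gamma}M_iA$ is a (small) fibration.

\begin{definition}
A model $\bC$ \emph{admits $\cI$-diagrams} if the limits $M_i$ exist and the following holds for each of its two universes. The functor $M_i$, defined on diagrams in degrees below that of $i$, sends Reedy fibrations to fibrations. It also sends levelwise anodyne maps between Reedy fibrations over a common base to anodyne maps.
\end{definition}

If every coslice $i/\cI$ is finite, then \emph{every} model admits $\cI$-diagrams. Indeed, $M_i$ then depends only on a finite inverse subcategory. For finite inverse categories both preservation properties are established in \cite[\S6]{kl25}, using \cite[Lemma~11.8]{shu15}.

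\begin{construction}\label{con:inverse}
Suppose that $\bC$ admits $\cI$-diagrams. Let $\cI_{<\alpha}$ and $\cI_\alpha$ be the full subcategories on the objects of degree less than $\alpha$ and equal to $\alpha$. By recursion on $\alpha$, we make $\bC^{\cI_{<\alpha}}$ into a model in which the (small) fibrations are the (small) Reedy fibrations and the anodyne maps are the levelwise anodyne maps. Restriction to earlier stages preserves all the structure.

At a successor stage,
\[
\bC^{\cI_{<\alpha+1}}\cong\Gl\bigl((M_i)_{i\in\cI_\alpha}\colon\bC^{\cI_{<\alpha}}\to\bC^{\cI_\alpha}\bigr),
\]
where the power $\bC^{\cI_\alpha}$ has the pointwise structure. The functor is admissible, so Constructions~\ref{con:glue} and~\ref{con:id} and Lemma~\ref{lem:componentwise} apply.

At a limit stage, diagrams and their maps are compatible families of restrictions. The universes, pushforwards and type formers therefore assemble. Names of Reedy fibrations and lifts of levelwise anodyne maps are constructed degree by degree. Anodyne maps are levelwise anodyne because restriction has a right adjoint, extension by matching objects, which preserves Reedy fibrations.

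We write $\El^\cI\to V^\cI$ for the resulting internal universe of $\bC^\cI$. Thus $V^\cI(i)$ is the value at $V$ of the polynomial functor of $M_i\El^\cI\to M_iV^\cI$.
\end{construction}

\begin{remark}\label{rem:first}
Suppose that $\cI$ is not discrete. Choose $i$ of least degree such that the set $S$ of non-identity arrows out of $i$ is nonempty. The targets of these arrows have no non-identity arrows out of them. Hence $M_iX=\prod_{(i\to j)\in S}X(j)$, and $M_i\El^\cI\to M_iV^\cI$ is the $S$-fold power $\El^S\to V^S$.
\end{remark}

\begin{theorem}\label{thm:inverse}
Let $\cI$ be a non-discrete inverse category and let $\bC$ be a model that admits $\cI$-diagrams. The latter is automatic if $\cI$ has finite coslices. The following are equivalent:
\begin{enumerate}
\item $\bC$ is familially pointed univalent;
\item $\bC^\cI$ is familially pointed univalent;
\item $\bC^\cI$ is pointed univalent.
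\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Every power of $\bC$ is familially pointed univalent, and we show by induction that every $\bC^{\cI_{<\alpha}}$ is. The successor step is Theorem~\ref{thm:glue}(2). At a limit stage, the map in Definition~\ref{def:familial} restricts to the corresponding maps at earlier stages, so it is levelwise anodyne. This proves (2), and (2) implies (3) by Proposition~\ref{prop:basic}.

Assume (3), and take $i$ and $S$ as in Remark~\ref{rem:first}. Pointed univalence is inherited by the diagrams in degrees at most that of $i$. By Theorem~\ref{thm:glue}(1), $\bC$ is pointed univalent along $\El^S\to V^S$. Pull this fibration back along a map $V\to V^S$ that is the identity in one coordinate and constant at $\Unit$ in the others. The result is $\El\to V$, so (1) holds.
\end{proof}

By Proposition~\ref{prop:basic}(3), Theorems~\ref{thm:glue} and~\ref{thm:inverse} contain the closure theorems for pointed univalence in \cite{kl25}. We now show that the familial axiom differs from both of its neighbours.

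\section{Pointed Kan Complexes}\label{sec:kan}

From now on we assume the axiom of choice and fix inaccessible cardinals $\kappa_0<\kappa_1<\dots<\kappa_\omega$. Let $S_n$ be Voevodsky's universe of Kan fibrations with $\kappa_n$-small fibres. Each $S_n$ is a Kan complex and is univalent, and $S_n$ is $\kappa_m$-small for $m>n$ \cite{kl21}. The codes for $1$, $+$, $\mathbb N$, $\Sigma$, $\Pi$ and path spaces can be chosen compatibly with the inclusions $S_0\subseteq S_1\subseteq\dots\subseteq S_\omega$, by extending them successively as in \cite[\S2.3]{kl21}.

Each model below has an ambient universe at level $\omega$ and an internal universe at every finite level. A statement about its internal universe applies to any of these. We let $K$ be the nerve of the group $\mathbb Z/2$. It is a connected, non-contractible $1$-type.

\subsection{Isolated Points}

A simplicial map is an \emph{embedding} if it is a weak equivalence onto a union of connected components. Equivalently, each homotopy fibre is empty or contractible. A vertex of a Kan complex $X$ is \emph{isolated} if its component is contractible. Let $X^\circ$ be the union of the contractible components of $X$. Embeddings preserve and reflect isolated vertices.

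\begin{lemma}\label{lem:isolated}
Let $Y\to X$ be a Kan fibration. In (2)--(4), let $X$ be a Kan complex.
\begin{enumerate}
\item A section $t$ is an embedding if and only if $t(x)$ is isolated in $Y(x)$ for every vertex $x$.
\item If $x$ is isolated in $X$ and $y$ in $Y(x)$, then $(x,y)$ is isolated in $\sum_xY(x)$. If every $t(x)$ is isolated, then $t$ is isolated in $\prod_xY(x)$.
\item The functors $\sum_x$ and $\prod_x$ send fibrewise embeddings of Kan fibrations to embeddings.
\item If $X$ is a $1$-type, then $\Path_{Y(x)}(u,v)\to\Path_Y((x,u),(x,v))$ is an embedding.
\item If $Y\to X$ has a section, then every monomorphism that is an embedding lifts against it.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), the homotopy fibre of $t$ over $y\in Y(x)$ is $\Path_{Y(x)}(t(x),y)$. For (2), a vertex is isolated exactly when its loop space is contractible. The loop space at $(x,y)$ fibres over $\Omega_xX$ with fibre $\Omega_yY(x)$, and the loop space at $t$ is $\prod_x\Omega_{t(x)}Y(x)$. For (3), the homotopy fibres of the induced maps are, respectively, homotopy fibres of the given maps and dependent products of these. In (4), the map is the inclusion of a fibre of a fibration over $\Omega_xX$, whose components are contractible.

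In (5), the monomorphism is a trivial cofibration onto a union of components. Lift on those components, and use the section on the others.
\end{proof}

\subsection{Book Univalence Without Pointed Univalence}

\begin{construction}\label{con:pointed}
Put $S_n^*=\sum_{X:S_n}X$, and equip it with the family $(X,x)\mapsto X$. Its pullbacks are the Kan fibrations with $\kappa_n$-small fibres that have a section. The type formers $\Unit$, $\Sigma$ and $\Pi$ lift to $S_n^*$, using the pair and the function of base points. Define
\[
\Id_X(x,y)=1+\Path_X(x,y),
\]
with base point the left summand and with $\refl$ the constant path in the right summand. Every base change of $\refl$ is a monomorphism and an embedding. By Lemma~\ref{lem:isolated}(5) and Remark~\ref{rem:J}, this is an $\Id$-structure. Each $S_n^*$ is an inhabited Kan complex, so we obtain a model $\bS^*$ on $\sSet$.
\end{construction}

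This is a simplicial form of the exceptional interpretation of \cite{pt18}. Every fibration has a section, so book univalence and function extensionality hold trivially. We pass to consistent models in Section~\ref{sec:syntax}.

\begin{lemma}\label{lem:star}
A term of $\bS^*$ is anodyne if and only if it is an embedding.
\end{lemma}

\begin{proof}
One direction is Lemma~\ref{lem:isolated}(5). Suppose that $t:A$ is anodyne. Over each vertex $\gamma$ of the context we get a section $h(x):1+\Path(t(\gamma),x)$ whose value at $t(\gamma)$ lies in the right summand. Then $h$ takes values in that summand on the whole component of $t(\gamma)$, and so contracts this component. Now apply Lemma~\ref{lem:isolated}(1).
\end{proof}

\begin{theorem}\label{thm:book}
The model $\bS^*$ has book univalence and pointed function extensionality, but it is not pointed univalent.
\end{theorem}

\begin{proof}
Pointed function extensionality follows from Lemmas~\ref{lem:pfe}, \ref{lem:star} and~\ref{lem:isolated}(1,2). Write $X\simeq Y$ for the space $\HIso(X,Y)$ formed with ordinary path spaces. By Lemma~\ref{lem:isolated}(3), the fibre $\Eqv(K,*)$ receives an embedding from
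\[
\textstyle\sum_{Y:S_n}Y\times(K\simeq Y),
\]
whose image contains $\trv(K,*)$. By univalence of $S_n$, this space is equivalent to $K$, which has no isolated vertex. So $\trv$ is not an embedding.
\end{proof}

The failure comes from the freedom to move the base point of $Y$. We remove it by allowing only isolated base points.

\begin{construction}
Let $S_n^\circ=\sum_{X:S_n}X^\circ$, a union of components of $S_n^*$. By Lemma~\ref{lem:isolated}(2), it is closed under $\Unit$, $\Sigma$ and $\Pi$. Its vertex $(1,*)$ is isolated by univalence, so $S_n^\circ$ has a name in $S_{n+1}^\circ$ for finite $n$. We write $\bS^\circ$ for $\sSet$ with these universes.
\end{construction}

\section{Gluing Polynomials to Kan Complexes}\label{sec:poly}

We next glue $\bS^\circ$ to a category of polynomials in two variables $y$ and $z$, along the functor that sets $y=K$ and $z=\varnothing$. This functor sends every global point, and in particular the code of every identity function, to an isolated vertex. That will give pointed univalence. On the other hand, it sends $yz$ to $\varnothing$ and the exponential $(yz)^z=yz+y$ to $K$. So forming a function type can create loops, and that will refute the stronger principles.

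\subsection{Universes of Polynomials}

Let $\Poly$ be the full subcategory of functors $\Set^2\to\Set$ on the coproducts of representables. We write the representables as \emph{monomials} $y^Pz^R$ and call the monomials in a polynomial its \emph{components}. By the Yoneda lemma, a map from a monomial to a polynomial lands in exactly one component. A map $y^Pz^R\to y^{P'}z^{R'}$ is a pair of functions $P'\to P$ and $R'\to R$. In particular, a global point $1\to A$ is the inclusion of a component equal to $1$.

Limits and coproducts in $\Poly$ are computed pointwise. The components of a product are the products of one component from each factor. The category is cartesian closed (compare \cite{als10}), since the Yoneda lemma gives
\begin{equation}\label{eq:exp}
B^{y^Pz^R}(y,z)=B(y+P,z+R),\qquad B^{\coprod_sm_s}=\textstyle\prod_sB^{m_s},
\end{equation}
and these are again polynomials. The first formula shows that exponentiation by a monomial $m$ preserves coproducts, and that $B$ is a summand of $B^m$.

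A \emph{pointed polynomial} is a polynomial with a chosen global point. If $A=\coprod_sm_s$ and all $B_s$ are pointed, then so are $\coprod_sm_s\times B_s$ and $\prod_sB_s^{m_s}$. We fix
\[
Z=1+z,\qquad D=1+yz.
\]

\begin{lemma}\label{lem:irreducible}
Let $A=\coprod_sm_s$ and $B_s$ be pointed polynomials.
\begin{enumerate}
\item If $\coprod_sm_s\times B_s\cong D$, then either $A\cong D$, or $m_s=1$ and $B_s\cong D$ for some $s$.
\item If $\prod_sB_s^{m_s}\cong D$, then $m_s=1$ and $B_s\cong D$ for some $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
A pointed polynomial has at least one component, and it is $1$ if it has exactly one. In (1), it follows that $A$ has one or two components. In the first case $A=1$. In the second case both $B_s$ are $1$, so $A\cong D$.

In (2), counting components shows that one factor $B_s^{m_s}$ is isomorphic to $D$ and all others are $1$. Then $B_s$ is a pointed summand of $D$ different from $1$, so $B_s\cong D$. If $m_s=y^Pz^R$, then $D^{m_s}=1+(y+P)(z+R)$. This has two components only when $P$ and $R$ are empty.
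\end{proof}

The lemma allows us to restrict the contexts in which $D$ is a type, without losing $\Sigma$- or $\Pi$-types.

\begin{construction}\label{con:poly}
Fix a parameter $T\in\{1,\,yz\}$. For a pointed polynomial $A$, put $T_A=T$ if $A\cong D$, and $T_A=1$ otherwise. Let $\cA_n$ be the set of presentations of pointed polynomials that lie in the Grothendieck universe of rank $\kappa_n$. Define a map $\widetilde Q_n\to Q_n$ by
\[
\textstyle\coprod_{A\in\cA_n}T_A\times A\longrightarrow\coprod_{A\in\cA_n}T_A .
\]
It is a coproduct of product projections, so it is exponentiable. Its pullbacks over a monomial $m$ are the projections $m\times A\to m$ for which there is a map $m\to T_A$.

The generic context of a type and a family over it is a coproduct of the objects
\[
\Theta=T_A\times\textstyle\prod_s(T_{B_s})^{m_s},
\]
indexed by $A=\coprod_sm_s$ and $(B_s)_s$ in $\cA_n$. Over $\Theta$, the generic dependent sum and product are the projections $\Theta\times C\to\Theta$, where $C=\coprod_sm_s\times B_s$ and $C=\prod_sB_s^{m_s}$ respectively. To name them we need a map $\Theta\to T_C$. If $C\not\cong D$, there is a unique one. If $C\cong D$, then Lemma~\ref{lem:irreducible} provides a factor of $\Theta$ equal to $T$, and we project onto it.

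This defines $\Sigma$- and $\Pi$-structures compatible with the inclusions $Q_n\subseteq Q_m$. The unit type is $1$. For finite $n$, the polynomial $Q_n$ is pointed and not isomorphic to $D$, so it has a name in $Q_{n+1}$.
\end{construction}

\begin{lemma}\label{lem:split}
Every split monomorphism of $\Poly$ is anodyne.
\end{lemma}

\begin{proof}
Let $i\colon X\to Y$ have a retraction $r$. It suffices to extend a section of a fibration over $Y$ that is given along $i$. Work over one component $m$ of $Y$, where the fibration is $m\times A\to m$. If no component of $X$ maps to $m$, use the point of $A$. Otherwise exactly one component $m'$ does, and $r$ maps $m$ to $m'$. Compose $r$ with the given map $m'\to A$.
\end{proof}

\subsection{The Glued Model}

Define $F\colon\Poly\to\sSet$ by $F(A)_k=A(K_k,\varnothing)$. This functor preserves limits and coproducts. It sends $y^Pz^R$ to $K^P$ if $R$ is empty, and to $\varnothing$ otherwise. Therefore $FA$ is always a $1$-type, and each global point of $A$ gives an isolated vertex of $FA$.

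The simplicial set $FQ_n$ is the discrete set of those $A\in\cA_n$ with $T_A=1$, and the fibre of $F\widetilde Q_n$ over $A$ is $FA$. Choose a name for each such $FA$ in $S_n^\circ$, where $n$ is least with $A\in\cA_n$. Then $F\colon\Poly\to\bS^\circ$ preserves the fibrations of every level.

\begin{construction}\label{con:G}
Let $\bG_T$ be $\Gl(F)$, with the universes and the $\Unit$-, $\Sigma$- and $\Pi$-structures of Construction~\ref{con:glue} at each level. The functor $F$ is not admissible, so we define identity types directly.

For a Reedy fibration $A\to\Gamma$, the map $A_1\to\Gamma_1$ is a Kan fibration with fibres
\[
|A|(\gamma)=\textstyle\sum_{a:FA_0(\gamma)}A_1(\gamma,a).
\]
Let the identity type of $A$ have $0$-component $\Unit$ and $1$-component
\begin{equation}\label{eq:Gid}
\Id_1(\gamma,x,x')=1+\Path_{|A|(\gamma)}(x,x').
\end{equation}
Its isolated base point is the left summand, and $\refl$ is the constant path. After any base change, $\refl_0$ is a diagonal, and $\refl_1$ is a monomorphism and an embedding. So $\refl$ is stably anodyne by Lemmas~\ref{lem:split}, \ref{lem:isolated}(5) and~\ref{lem:componentwise}. By Remark~\ref{rem:J}, $\bG_T$ is a model.
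\end{construction}

The base points give every fibration of $\bG_T$ a section. So book univalence and function extensionality hold.

\begin{lemma}\label{lem:Gterm}
A term $t:A$ of $\bG_T$ in context $\Gamma$ is anodyne if and only if $t_1(\gamma)$ is isolated in $|A|(\gamma)$ for every vertex $\gamma$ of $\Gamma_1$.
\end{lemma}

\begin{proof}
If the condition holds, then $t_1$ is anodyne by Lemma~\ref{lem:isolated}(1,5), and $t_0$ is anodyne by Lemma~\ref{lem:split}. Conversely, by \eqref{eq:Gid}, a contraction $h$ with $h(t)=\refl$ contracts the component of $t_1(\gamma)$, exactly as in Lemma~\ref{lem:star}.
\end{proof}

For a polynomial $A$, write $\ol A$ for the object $\id\colon FA\to FA$ of $\bG_T$. The functor $A\mapsto\ol A$ preserves finite limits and the fibrations of every level.

\begin{proposition}\label{prop:nopfe}
For both values of $T$, pointed function extensionality fails in $\bG_T$, already for types in the lowest universe.
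\end{proposition}

\begin{proof}
Let $B=2+yz$. Then $\ol Z$ and $\ol B$ are closed types in the lowest universe. Since $FB=2$, every term of $\ol B$ is anodyne. This applies to $fa$ in the context $f:\ol Z\to\ol B$, $a:\ol Z$.

By \eqref{eq:pi}, the function type $\ol Z\to\ol B$ is $\ol{B^Z}$. By \eqref{eq:exp},
\[
B^Z=B\times(2+y+yz),\qquad\text{so}\qquad F(B^Z)=2\times(2+K).
\]
This space has a vertex that is not isolated. Hence the term $\lambda a.fa=f$ is not anodyne, by Lemma~\ref{lem:Gterm}. The proof of Lemma~\ref{lem:pfe} now shows that \eqref{eq:pfe} is not anodyne for these two types.
\end{proof}

\subsection{Pointed Univalence}

Fix a finite level $n$, and let $V$ be the corresponding internal universe of $\bG_T$. A vertex $\gamma$ of $V_1$ consists of some $A\in\cA_n$ with $T_A=1$ and a family $A'\colon FA\to S_n^\circ$. Write
\[
\trv_1(\gamma)=(e,e'),\qquad e\in F\Eqv_0(\gamma),\quad e'\in\Eqv_1(\gamma,e).
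\]

\begin{lemma}\label{lem:key}
The vertices $e$ and $e'$ are isolated.
\end{lemma}

\begin{proof}
Since $T_A=1$, the code $A$ is a global point of $Q_n$. So $e$ is the image under $F$ of a global point of the polynomial $\Eqv_0(A)$, and is therefore isolated.

We compute $\Eqv_1(\gamma,e)$ from \eqref{eq:sigma}, \eqref{eq:pi} and \eqref{eq:Gid}. With $a$ ranging over $FA$, it is the space of tuples
\begin{gather*}
B':FA\to S_n^\circ,\qquad f:\textstyle\prod_a(A'a\to B'a),\qquad r,s:\prod_a(B'a\to A'a),\\
\alpha:\textstyle\prod_a\prod_{u:A'a}\bigl(1+\Path_{\Sigma A'}((a,r_af_au),(a,u))\bigr),\\
\beta:\textstyle\prod_a\prod_{v:B'a}\bigl(1+\Path_{\Sigma B'}((a,f_as_av),(a,v))\bigr).
\end{gather*}
Let $E$ be the subspace on which $\alpha$ and $\beta$ take values in paths that stay in the fibre over $a$. It contains $e'$. Since $FA$ is a $1$-type, the inclusion of $E$ is an embedding by Lemma~\ref{lem:isolated}(3,4). Distributivity and univalence of $S_n$ give
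\[
E\ \cong\ \prod_{a:FA}\ \sum_{Y:S_n}Y^\circ\times(A'a\simeq Y)\ \simeq\ \prod_{a:FA}(A'a)^\circ .
\]
By Lemma~\ref{lem:isolated}(2), every vertex of the last space is isolated. Hence so is $e'$.
\end{proof}

\begin{theorem}\label{thm:G}
The models $\bG_1$ and $\bG_{yz}$ are pointed univalent. The model $\bG_1$ is pointed univalent along every fibration, and in particular familially pointed univalent.
\end{theorem}

\begin{proof}
The first claim follows from Lemmas~\ref{lem:key}, \ref{lem:isolated}(2) and~\ref{lem:Gterm}.

For the second, call a term $t:B$ in context $\Gamma$ \emph{rigid} if
\begin{enumerate}
\item[(i)] on each component $m$ of $\Gamma_0$, where $B_0$ is $m\times B_m$, the map $m\to B_m$ given by $t_0$ factors through a global point; and
\item[(ii)] for each vertex $\gamma$ of $\Gamma_1$, with $t_1(\gamma)=(b,b')$, the vertex $b'$ is isolated in $B_1(\gamma,b)$.
\end{enumerate}
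Condition (i) makes $b$ isolated, so rigid terms are anodyne by Lemmas~\ref{lem:isolated}(2) and~\ref{lem:Gterm}. Both conditions are stable under substitution.

They are also stable under abstraction over a type $A$. For (i), let the fibre of $A_0$ over $m$ be $\coprod_sm_s$. Each $m\times m_s$ is a monomial, so on it $t_0$ selects a global point of the fibre $B_s$. The abstraction then selects the induced global point of $\prod_sB_s^{m_s}$. For (ii), use \eqref{eq:pi} and Lemma~\ref{lem:isolated}(2).

When $T=1$, every component of $V_0=Q_n$ is $1$, so $\trv$ satisfies (i). It satisfies (ii) by Lemma~\ref{lem:key}. Thus every term $\lambda a.\trv(Xa)$ is rigid, and hence anodyne.
\end{proof}

\subsection{Failure in Inverse Diagrams}

When $T=yz$, a name for $D$ includes a map from the context to $yz$. The functor $F$ does not see this datum in a single name, but it does see it in a family of names indexed by $Z$. We show that no universe of diagrams can discard it.

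\begin{theorem}\label{thm:failure}
Let $\bC=\bG_{yz}$, and let $\cI$ be a non-discrete inverse category with finite coslices. Let $\El_W\to W$ be any internal universe of $\bC^\cI$ whose pullbacks are exactly the small Reedy fibrations, with any $\Id$-structure. Then $W$ is not pointed univalent. In particular, $\bG_{yz}$ is not familially pointed univalent.
\end{theorem}

\begin{proof}
Take $i$ and $S$ as in Remark~\ref{rem:first}. We construct a constant family of diagrams. We then show that pointed univalence would make its name null-homotopic, and that this is impossible.

\emph{The family.} Let $E=1+z\times D$, with its evident map to $Z=1+z$. Let $E'\to Z^S$ be its pullback along one of the projections. Define diagrams $\Gamma$ and $X$ by
\[
\Gamma(i)=\ol y,\qquad X(i)=\ol{E'},\qquad\Gamma(j)=1,\qquad X(j)=\ol Z
\]
for the targets $j$ of the arrows in $S$, with the evident matching maps. At every other object, define each diagram recursively to equal its matching object.

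The projection $\Gamma\times X\to\Gamma$ is a small Reedy fibration. At each $j$ its relative matching map is $\ol Z\to1$. At $i$ it is the image of a pullback of $y\times E\to y\times Z$. This last map is small, because its fibre is $1$ over the component $y$ and $D$ over the component $yz$. At all other objects the relative matching map is invertible. Choose a name $c\colon\Gamma\to W$ for this fibration.

\emph{The name would be null-homotopic.} Over $\Gamma\times\Gamma$, the pullbacks of $\El_W$ along $c\,\pr_1$ and $c\,\pr_2$ are both identified with $\Gamma\times\Gamma\times X$. The resulting isomorphism between them is the identity over the diagonal $\delta$. Together with its inverse and reflexivity homotopies, it defines a map
\[
g\colon\Gamma\times\Gamma\to H_W\quad\text{over }c\times c,\qquad\text{with }g\delta=\trv\circ c .
\]
Here $H_W$ is the object $H$ formed for the universe $W$.

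Suppose that $\trv\colon W\to H_W$ is anodyne. Then so is $\trv(i)$, by Construction~\ref{con:inverse}. The object $W(i)$ is fibrant in $\bC$. Lifting gives a map $\ell\colon H_W(i)\to\Id(W(i))$ over $W(i)\times W(i)$ with $\ell\circ\trv(i)=\refl$, where $\Id$ is the identity type of $\bC$. The $1$-component of $\ell\circ g(i)$ is a map
\[
K\times K\longrightarrow\bigl(W(i)_1\times W(i)_1\bigr)+\Path\bigl(W(i)_1\bigr)
\]
that sends the diagonal into the right summand. Since $K\times K$ is connected, the whole map lands there. It is thus a homotopy between $c(i)_1\pr_1$ and $c(i)_1\pr_2$. Fixing one coordinate shows that $c(i)_1\colon K\to W(i)_1$ is null-homotopic.

\emph{The contradiction.} The fibration $\El_W\to W$ is small, so it has a name $w\colon W\to V^\cI$. Then $wc$ names $\Gamma\times X\to\Gamma$. Let $b\colon y\to V^\cI(i)_0$ be the $0$-component of $(wc)(i)$. The structure map of $\ol y$ is the identity, so $Fb$ factors through $c(i)_1$. Hence $Fb$ is null-homotopic.

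By Construction~\ref{con:inverse} and Remark~\ref{rem:first},
\[
V^\cI(i)_0=\coprod_{(A_u)\in\cA_n^S}\Bigl(\prod_uT_{A_u}\Bigr)\times Q_n^{\,\prod_uA_u}.
\]
The map $b$ lands in a summand with every $A_u\cong Z$, which we identify with $Q_n^{Z^S}$. Its transpose $y\times Z^S\to Q_n$ names $y\times E'\to y\times Z^S$. Restricting along the diagonal map $z\to Z^S$ gives $b'\colon y\to Q_n^{\,z}$, and $Fb'$ is again null-homotopic.

The transpose of $b'$ names $yz\times D\to yz$. It lands in a component $T_A$ with $yz\times A\cong yz\times D$. Comparing exponents gives $A\cong D$, so $T_A=yz$. Therefore $b'$ lands in the summand
\[
(yz)^z=yz+y
\]
of $Q_n^{\,z}$. There is no map $y\to yz$, and the only map $y\to y$ is the identity. So $b'$ is the inclusion of a component $y$, and $Fb'$ is the inclusion of a component $K$. This is not null-homotopic, which is a contradiction.

The last claim follows by taking $W=V^\cI$ and applying Theorem~\ref{thm:inverse}.
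\end{proof}

\section{Independence Results}\label{sec:syntax}

Let $\bT$ be Martin-L\"of type theory with $\Unit$, $\Sigma$ and $\Pi$ (with their $\eta$-rules), $\Id$, $0$, $+$ and $\mathbb N$, and a cumulative hierarchy of universes closed under these. We include function extensionality, and book univalence for every universe, as axioms of $\bT$.

Each of the three pointed principles says that a certain generic term $t$ is anodyne. By Lemma~\ref{lem:anodyne}(3), it is expressed syntactically by a term $h(x):\Id(t,x)$ together with the definitional equation $h(t)\equiv\refl$. We call the principle \emph{derivable} if such an $h$ can be defined.

\begin{lemma}\label{lem:interpret}
The models $\bS^*$, $\bG_1$ and $\bG_{yz}$ interpret $\bT$.
\end{lemma}

\begin{proof}
In each model the universes form an increasing chain of subobjects of the ambient universe, and each has a name in the next. The codes for $\Unit$, $\Sigma$, $\Pi$ and $\Id$ are given by formulas independent of the level, so they commute with the inclusions. We use the ambient $\mathsf J$ at every level.

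The base points define a section of the ambient universal map. This gives every type a term, stably under substitution, and these terms interpret the axioms. They also provide an eliminator for $0$, which we interpret as $\Unit$.

Interpret $A+B$ and $\mathbb N$ by the categorical coproducts $A+B$ and $\coprod_{\mathbb N}1$, with base points taken from the first summand. In $\bG_T$, the functor $F$ preserves coproducts, so the $1$-component of a code can be defined by cases. The $0$-component has at least two global points, so it is never isomorphic to $D$. Coproducts are stable under pullback, and their universal property gives eliminators that are stable under substitution.
\end{proof}

\begin{theorem}\label{thm:independence}
Over $\bT$, the following hold.
\begin{enumerate}
\item Pointed function extensionality for all types does not make pointed univalence derivable for any universe.
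\item Pointed univalence for all universes does not make familial pointed univalence derivable for any universe.
\item Familial pointed univalence for all universes does not make pointed function extensionality derivable, even for types in the lowest universe.
\end{enumerate}
Each statement is witnessed by a model in which the empty type has no closed term.
\end{theorem}

\begin{proof}
A derivable principle holds in every model of the theory. By Lemma~\ref{lem:interpret}, it suffices to take $\bS^*$ for (1), by Theorem~\ref{thm:book}; $\bG_{yz}$ for (2), by Theorems~\ref{thm:G} and~\ref{thm:failure}; and $\bG_1$ for (3), by Theorem~\ref{thm:G} and Proposition~\ref{prop:nopfe}.

For the last claim, take the product of each model with the ordinary simplicial model. In the latter, a term is anodyne exactly when its type has contractible fibres, so all three pointed principles hold. In a product, the structure and the anodyne maps are componentwise. Thus each product satisfies the same pointed principles as its first factor, and its empty type has no closed term.
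\end{proof}

\begin{corollary}
There is a consistent model with pointed univalence and function extensionality such that, for every non-discrete finite inverse category $\cI$, the small Reedy fibrations of shape $\cI$ have no pointed univalent universe. There is also a consistent model without pointed function extensionality whose diagram models over all finite inverse categories are pointed univalent.
\end{corollary}

\begin{proof}
Take the products of $\bG_{yz}$ and of $\bG_1$ with the simplicial model. A pointed univalent universe of small Reedy fibrations for the first product would project to one in $\bG_{yz}^\cI$, contradicting Theorem~\ref{thm:failure}. For the second, apply Theorems~\ref{thm:G} and~\ref{thm:inverse} and Proposition~\ref{prop:nopfe}. Discrete shapes are handled pointwise.
\end{proof}

\begin{remark}
Theorem~\ref{thm:independence} concerns the definability of terms satisfying definitional equations. It does not decide whether adding pointed univalence to $\bT$ makes new types of $\bT$ inhabited, and we make no claim about that question.
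\end{remark}

\end{document}
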